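# A sharp ergodicity criterion for piecewise Ornstein–Uhlenbeck processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dieker and Gao proved positive recurrence of the piecewise Ornstein–Uhlenbeck limit of a many-server queue with phase-type service. Later extensions require a diagonal service matrix, or else a constant control and restricted abandonment rates. We remove these restrictions. A single sharp scalar condition gives exponential ergodicity for every service matrix allowed by Dieker and Gao, uniformly over Markov controls, with arbitrary nonlinear abandonment. In the original model with abandonment, we also prove that solutions driven by the same noise contract exponentially. Finally, we extend the Gamarnik–Stolyar tightness theorem to phase-type service and disprove a conjecture from their paper.

## 1. Model and results

Vectors are columns, $\mathbf 1$ is the vector of ones, and $e_i$ are the unit vectors. Inequalities and the operations $x^\pm$ are componentwise. We write $|\cdot|$ for the Euclidean norm and $|\cdot|_1$ for the $\ell^1$ norm.

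As in [DG], $R$ is a nonsingular $d\times d$ M-matrix with $r:=R'\mathbf 1\ge0$. Thus $N_{ij}:=-R_{ij}\ge0$ for $i\ne j$, and $R^{-1}\ge0$. For $\ell\in\mathbb R^d$ put
$$m=(R^{-1})'\mathbf 1>0,\qquad \varrho=-m'\ell .$$
These are the mean remaining service times and the spare capacity.

Call a queue vector $Q$ and an abandonment flow $A$ *feasible at* $y\in\mathbb R^d$ if
$$Q\ge0,\qquad \mathbf 1'Q=(\mathbf 1'y)^+,\qquad A\ge0,\qquad A=0\ \text{ if }\ \mathbf 1'y\le0 .$$
The associated drift is
$$b=\ell-R(y-Q)-A. \tag{1}$$

Let $Q(y),A(y)$ be Borel and feasible at each $y$, with $A$ locally bounded. We study
$$dY_t=b(Y_t)\,dt+\sigma\,dW_t ,$$
where $\sigma\sigma'$ is nonsingular unless stated otherwise. By Girsanov's theorem, the solution exists and is unique in law up to explosion. Its transition kernel is $P_t$, and $\bar\sigma^2:=m'\sigma\sigma'm$.

Write $Q(y)=(\mathbf 1'y)^+u(y)$, where the probability vector $u(y)$ is the *Markov control*. The *linear model* has $A=\Gamma Q$ with $\Gamma=\operatorname{diag}(\gamma_i)\ge0$. The *Dieker–Gao model* is the linear model with $u\equiv p$, $\Gamma=\alpha I$ and $\ell=-\beta p$.

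### Previously known results

- Dieker and Gao [DG] proved, in their model, positive recurrence for $\alpha=0<\beta$ and exponential ergodicity for $\alpha>0$.
- Arapostathis, Pang and Sandrić [APS, Theorems 3.2 and 3.5] treated the linear model with a **constant** control $v$. They proved exponential ergodicity in three cases: $\Gamma v=0$ and $\varrho>0$; $Rv\ge\Gamma v\neq0$; and $R$ diagonal with $\Gamma v\ne0$. They also showed that $\varrho>0$ is necessary without abandonment. They allow Lévy noise, which we do not consider.
- Arapostathis, Hmedi and Pang [AHP] treated the linear model with **diagonal** $R$. They proved exponential ergodicity uniformly over Markov controls if $\varrho>0$ or $\min_i\gamma_i>0$, with sub-Gaussian tails in the second case.

To my knowledge, for non-diagonal $R$ the stability question was unresolved both for general constant controls and for arbitrary Markov controls. For phase-type service with nonlinear, hazard-rate abandonment, Dai and He [DH] assume the existence of a stationary distribution.

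### New results

**Theorem 1.** Suppose that, for some $\eta,q_0>0$,
$$\varrho+m'A(y)\ge\eta\qquad\text{whenever }\mathbf 1'y\ge q_0. \tag{S}$$

**(a)** $Y$ is nonexplosive and positive recurrent. It has a unique stationary distribution $\pi$, and
$$\|P_t(y,\cdot)-\pi\|_{TV}\le Ce^{C|y|-ct}.$$

**(b)** $\int e^{c|y|}\,d\pi\le C$, and $\int\exp\big(\theta|(R^{-1}y)^+|_1\big)\,d\pi\le C_\theta$ for every $\theta<2\eta/\bar\sigma^2$.

The positive constants depend only on $R,\ell,\sigma,\eta,q_0$ and, in (a), on bounds for $A$ on balls. In particular they are uniform in the control.

**(c)** Suppose instead that $\varrho+m'A(y)\le\bar\eta$ for all $y$. If $\bar\eta\le0$, there is no stationary distribution. If $\bar\eta>0$, every stationary distribution has $\int\exp(2\bar\eta\, m'y/\bar\sigma^2)\,d\pi=\infty$.

Note that $m'y\le|(R^{-1}y)^+|_1$. So without abandonment, the critical exponential moment of the workload $m'Y$ is exactly $2\varrho/\bar\sigma^2$ under every control. For single-class FIFO queues the corresponding exponent appears in [GG].

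**Corollary 2.** Let $H,H_i:[0,\infty)\to[0,\infty)$ be nondecreasing and vanish at $0$.

1. The linear model with constant control $v$ has a stationary distribution **if and only if** $\varrho>0$ or $\Gamma v\ne0$. It is then exponentially ergodic.
2. Let $A_i=H_i(Q_i)$. There is a stationary distribution under every Markov control **if and only if** $\varrho+\min_i m_iH_i(\infty)>0$. Exponential ergodicity then holds uniformly over controls. In the linear model the condition reads: $\varrho>0$ or $\min_i\gamma_i>0$.
3. Let $\ell=-\beta p$, $u\equiv p$ and $A=pH((\mathbf 1'y)^+)$. There is a stationary distribution **if and only if** $\beta+H(\infty)>0$. The process is then exponentially ergodic.
4. In the linear model, fix $\delta>0$. Then $\int e^{c|y|^2}d\pi\le C$ uniformly over all controls with $\mathbf 1'\Gamma u(\cdot)\ge\delta$.

Item 3 with $H(x)=\alpha x$ contains both recurrence theorems of [DG]. Item 1 covers cases in which one of the two linear regimes is unstable, so that no common Lyapunov function exists (see the example in Section 3).

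The next theorem strengthens the conclusion in the Dieker–Gao model itself. Its two drift matrices are
$$B_0=-R,\qquad B_1=-R(I-p\mathbf 1')-\alpha p\mathbf 1'.$$
Wasserstein contraction follows from [SAP, Theorem 1.4] when they have a strict common quadratic Lyapunov function. Such a function need not exist [DG, Appendix B], and we show that it is not needed.

**Theorem 3.** For every $R$, $p$ and $\alpha>0$ there are $C,c>0$ such that the following hold.

**(a)** For every measurable $\vartheta:[0,\infty)\to[0,1]$, solutions of $\dot\xi=[(1-\vartheta_t)B_0+\vartheta_tB_1]\xi$ satisfy $|\xi_t|\le Ce^{-ct}|\xi_0|$.

**(b)** For every $\ell$ and every $\sigma$, **possibly degenerate**, solutions driven by the same noise satisfy
$$|Y_t-\tilde Y_t|\le Ce^{-ct}|Y_0-\tilde Y_0|\qquad\text{on every path.}$$
There is a unique stationary distribution $\pi$, and it satisfies the logarithmic Sobolev inequality
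$$\operatorname{Ent}_\pi(f^2)\le \frac{C^2\|\sigma\|^2}{c}\int|\nabla f|^2d\pi,\qquad f\in C^1_b .$$

Section 5 gives the results for the queues themselves.

**Method.** Exponentials of the workload, corrected for idleness and smoothed, were used for diagonal $R$ in [GS, AHP]. We work instead with the coordinates of $w=R^{-1}y$. In these coordinates the queue enters the drift with a positive sign, and abandonment with a negative sign, for every $R$. A logarithmic correction handles phases from which customers cannot leave directly.

## 2. The Lyapunov function

Fix $L,\eta,q_0>0$. Call $(y,\ell,Q,A)$ *good* if $|\ell|\le L$, the pair $(Q,A)$ is feasible at $y$, and $m'(A-\ell)\ge\eta$ in case $\mathbf 1'y\ge q_0$.

**Lemma 4.** There is a constant $K=K(R)$ and, for each $\varepsilon\in(0,1]$, a $C^1$ function $\Phi$ depending only on $R$ and $\varepsilon$, with these properties.

- **(P1)** $|\nabla\Phi|\le K$, and $\nabla\Phi$ is $K\varepsilon$-Lipschitz.
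- **(P2)** $\Phi(y)\ge\max\{|(R^{-1}y)^+|_1,\ |y|/K\}$.
- **(P3)** $\nabla\Phi\ge0$ on $\{\mathbf 1'y\ge0\}$.
- **(P4)** For each $M\ge0$ there are $C$, independent of $\varepsilon$, and $\rho_\varepsilon$ such that every good quadruple with $|y|\ge\rho_\varepsilon$ satisfies
$$\nabla\Phi(y)'b+M|\nabla\Phi(y)-m|\le-\eta+C\varepsilon .$$

**Proof.** Constants $C$ do not depend on $\varepsilon$, while $C_\varepsilon$ may. Neither depends on the quadruple. Put $q=(\mathbf 1'y)^+$.

*Step 0: smoothing.* Let $\psi(x)=\int_0^{x^+}\min(1,\varepsilon t)\,dt$. Its derivative $\dot\psi$ takes values in $[0,1]$ and is $\varepsilon$-Lipschitz. Also
$$x^+-1/\varepsilon\le\psi(x)\le x^+,\qquad x\dot\psi(x)\ge x^+-1/\varepsilon .$$
For a vector $k\ge0$ put $J_k(x)=\sum_ik_i\psi(x_i)$. Treating the diagonal and off-diagonal entries of $R$ separately gives
$$-\nabla J_k(x)'Rx\le-k'Rx^++\varepsilon^{-1}\textstyle\sum_ik_iR_{ii}. \tag{2}$$

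Define the soft maximum $f\sqcup g=f+\psi(g-f)$. It lies between $\max(f,g)-1/\varepsilon$ and $\max(f,g)$. Its gradient is $(1-t)\nabla f+t\nabla g$, where $t=\dot\psi(g-f)$.

Call $g$ *active* if $t>0$, which forces $g>f$. Call $f$ *active* if $t<1$, which forces $f>g-1/\varepsilon$. The operation $\sqcup$ preserves (P1), with a larger constant independent of $\varepsilon$.

*Step 1: a function comparable to $|y|$.* Set
$$F_1(y)=\frac{\max_i m_i}{\min_i m_i}\Big(J_m(y)+\frac{\mathbf 1'm}{\varepsilon}\Big),\qquad F_2(y)=J_m(-y),\qquad F=F_1\sqcup F_2\ge0 .$$
If $\mathbf 1'y\ge0$, then $|y^-|_1\le|y^+|_1$. Hence $F_2\le F_1$ and $\nabla F=\nabla F_1\ge0$ there.

If $F_2$ is active, it follows that $\mathbf 1'y<0$. So $Q=A=0$ and $|y^-|_1\ge|y|/2$. Since $m'R=\mathbf 1'$, inequality (2) gives $\nabla F_2'b\le-|y^-|_1+C_\varepsilon$.

If $F_1$ is active, then $|y|\le C|y^+|_1+C_\varepsilon$. Since $\nabla F_1\ge0$ and $A\ge0$, inequality (2) gives $\nabla F_1'b\le-|y^+|_1+Cq+C_\varepsilon$.

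Consequently there are $c_0,K_0>0$, depending only on $R$, such that for all feasible $(Q,A)$,
$$c_0|y|-C_\varepsilon\le F\le K_0|y|+C_\varepsilon,\qquad \nabla F'b\le-c_0|y|+K_0q+C_\varepsilon . \tag{3}$$

*Step 2: the smoothed workload.* Put $w=R^{-1}y$, $l=R^{-1}\ell$ and $g=R^{-1}A\ge0$. Then
$$\hat b:=R^{-1}b=l-Rw+Q-g,\qquad \mathbf 1'y=r'w,\qquad q\le r'w^+ .$$
Let $h=R^{-1}\mathbf 1>0$ and $D=\operatorname{diag}(h)$. Define
$$V_1(w)=\sum_i\big[w_i+h_i\psi(-w_i/h_i)\big].$$
Its gradient is $\mathbf 1-\phi$, where $\phi_i=\min(1,\varepsilon w_i^-/h_i)$. We can write $w^-=\varepsilon^{-1}D\phi+z$, where $z\ge0$ and $z_j>0$ only if $\phi_j=1$.

We use three inequalities.

- $\phi'Rw^+\le0$, because $\phi$ and $w^+$ are nonnegative with disjoint supports.
- $\phi'Rz\ge r'z$, because $\phi_j=1$ implies $(R'\phi)_j\ge r_j$.
- $\phi'RD\phi\ge|\phi|^2/2$.

For the third, note that $RD$ has row sums $1$, nonnegative column sums and nonpositive off-diagonal entries, and that every matrix $S$ satisfies
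$$x'Sx=\tfrac12\sum_i(S\mathbf 1+S'\mathbf 1)_i\,x_i^2-\tfrac12\sum_{i\ne j}S_{ij}(x_i-x_j)^2 .$$

Since $(\mathbf 1-\phi)'Q\le q$ and $q-r'w=(r'w)^-$, the three inequalities give
$$\nabla V_1'\hat b\le(\mathbf 1-\phi)'(l-g)+(r'w)^--r'z-\frac{|\phi|^2}{2\varepsilon}. \tag{4}$$
We have $(r'w)^--r'z\le r'(w^--z)\le r'h/\varepsilon$. So $\nabla V_1'\hat b\le C_\varepsilon$ always.

Now suppose $\mathbf 1'y\ge q_0$. Then $(r'w)^-=0$ and $\mathbf 1'(g-l)\ge\eta$. Take the least $t\in[0,1]$ with $\mathbf 1'(tg-l)\ge\eta$. Then $|tg|_1\le\eta+|l|_1$, so
$$(\mathbf 1-\phi)'(l-g)\le(\mathbf 1-\phi)'(l-tg)\le-\eta+C|\phi| .$$
Therefore
$$\nabla V_1'\hat b\le-\eta+C|\phi|-\frac{|\phi|^2}{2\varepsilon}\qquad\text{if }\mathbf 1'y\ge q_0. \tag{5}$$

*Step 3: the logarithmic correction.* Define
$$V_2(w)=\sum_i\big[w_i^+-\log(1+w_i^+)\big].$$
Its gradient is $\mathbf 1-\omega$, where $\omega_i=1/(1+w_i^+)$. Disjoint supports give $(\mathbf 1-\omega)'Rw^-\le0$. Also $\sum_iR_{ii}\omega_iw_i^+\le\operatorname{tr}R$. Hence
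$$\nabla V_2'\hat b\le C+q-\mathcal D(w^+),\qquad \mathcal D(x):=r'x+\sum_{i\ne j}\frac{N_{ij}x_j}{1+x_i}. \tag{6}$$
In particular $\nabla V_2'\hat b\le C$ always, since $q\le r'w^+$.

We claim that $\mathcal D(x)\to\infty$ as $|x|\to\infty$ in $\mathbb R^d_+$. Otherwise $\mathcal D$ is bounded along a sequence on which the coordinates in some nonempty set $\mathcal J$ tend to infinity and the others stay bounded. This forces $r_j=0$ and $N_{ij}=0$ for all $j\in\mathcal J$, $i\notin\mathcal J$. The columns of $R$ indexed by $\mathcal J$ are then supported on $\mathcal J$, and each has sum zero. They lie in a space of dimension $|\mathcal J|-1$, contradicting nonsingularity.

Put $V(y)=V_1(w)+\varepsilon V_2(w)$. As a function of $y$, it satisfies (P1) and
$$\nabla V\ge0,\qquad |\nabla V-m|\le C(|\phi|+\varepsilon),\qquad |w^+|_1-C_\varepsilon\le V\le2|w^+|_1 .$$

If $\mathbf 1'y\ge q_0$, use (5), (6) and $C|\phi|-|\phi|^2/(2\varepsilon)\le C^2\varepsilon/2$ to get
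$$\nabla V'b+M|\nabla V-m|\le-\eta+C\varepsilon. \tag{7}$$
If $\mathbf 1'y<q_0$, the left side of (7) is at most $C_\varepsilon-\varepsilon\mathcal D(w^+)$. By the claim, (7) therefore holds whenever $|w^+|$ is large enough.

*Step 4: gluing.* Let $\kappa=c_0/(2K_0^2|r|)$. Define $\Phi$ to be $V\sqcup\kappa F$ plus a constant large enough for (P2). Properties (P1) and (P3) follow from the corresponding properties of $V$ and $F$.

The map $\xi\mapsto\xi'b+M|\xi-m|$ is convex. So it suffices to check (P4) for the gradient of each active function.

If $V$ is active, then $2|w^+|_1\ge\kappa c_0|y|-C_\varepsilon$. Thus (7) applies for large $|y|$.

If $\kappa F$ is active, then
$$q\le|r|\,|w^+|_1\le|r|V+C_\varepsilon\le|r|\kappa K_0|y|+C_\varepsilon .$$
By (3), $\kappa\nabla F'b\le-\kappa c_0|y|/2+C_\varepsilon$. This tends to $-\infty$, while $M|\kappa\nabla F-m|$ stays bounded. ∎

## 3. Proofs of Theorem 1 and Corollary 2

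### Theorem 1(a) and (b)

Fix $0<\theta<2\eta/\bar\sigma^2$ and let $U=e^{\theta\Phi}\ge1$. Up to the exit time from any ball,
$$dU(Y_t)\le\theta U\Big[\nabla\Phi'b+\tfrac\theta2|\sigma'\nabla\Phi|^2+C\varepsilon\Big]dt+\nabla U'\sigma\,dW_t .$$
To justify this, apply Itô's formula with $\Phi$ replaced by mollifications, whose Hessians have norm at most $K\varepsilon$, and pass to the limit.

By (P1), there is an $M$ independent of $\varepsilon$ with
$$\tfrac\theta2|\sigma'\nabla\Phi|^2\le\tfrac\theta2\bar\sigma^2+M|\nabla\Phi-m| .$$
For small $\varepsilon$, (P4) then bounds the bracket by a negative constant outside a ball. Inside the ball, the bracket is bounded above independently of $Q$ and $A$, because $\nabla\Phi'A\ge0$ by (P3).

The drift of $U$ is thus at most $-cU+C$. Localization and Fatou's lemma give nonexplosion and
$$P_tU\le e^{-ct}U+C_0. \tag{8}$$

Next, for every ball $\mathcal B$ centred at $0$, every $y\in\mathcal B$ and every Borel set $S$,
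$$P_1(y,S)\ge c_{\mathcal B}\operatorname{Leb}(S\cap\mathcal B)^2, \tag{9}$$
where $c_{\mathcal B}>0$ depends on $b$ only through a local bound. Indeed, let $E$ be the event that the path stays in $2\mathcal B$ during $[0,1]$ and ends in $S\cap\mathcal B$. For the driftless process, $\mathbb P^0(E)\ge c\operatorname{Leb}(S\cap\mathcal B)$. Setting $b=0$ outside $3\mathcal B$ does not change $\mathbb P(E)$. With $\mathcal Z$ the resulting Girsanov density, Cauchy–Schwarz gives
$$\mathbb P^0(E)^2\le\mathbb E^0[\mathcal Z1_E]\;\mathbb E^0[\mathcal Z^{-1}]\le C\,\mathbb P(E).$$

One of $S$ and $S^c$ covers at least half of $\mathcal B$. So (9) gives $\delta>0$ such that
$$\|P_1(y,\cdot)-P_1(\tilde y,\cdot)\|_{TV}\le2-2\delta\qquad(y,\tilde y\in\mathcal B),$$
where $\|\mu\|_{TV}=|\mu|(\mathbb R^d)$.

We finish with the argument of Hairer and Mattingly [HM], which keeps track of constants. Write (8) at $t=1$ as $P_1U\le aU+C_0$ with $a<1$. Take $\mathcal B\supset\{U\le4C_0/(1-a)\}$ and put
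$$\zeta=\delta/(2C_0),\qquad \|\mu\|_*=\int(1+\zeta U)\,d|\mu|,\qquad s=U(y)+U(\tilde y)\ge2 .$$
Then
$$\|P_1(y,\cdot)-P_1(\tilde y,\cdot)\|_*\le
\begin{cases}2-\delta+\zeta as,& s\le4C_0/(1-a),\\[2pt] 2+\zeta\frac{1+a}2s,&\text{otherwise.}\end{cases}$$
Both bounds are at most $\bar a(2+\zeta s)$ for a fixed $\bar a<1$.

Integrate this against the product of the normalized positive and negative parts of $\mu-\tilde\mu$. It follows that $P_1$ is a strict $\|\cdot\|_*$-contraction on the complete space of probability measures with $\mu(U)<\infty$. Its fixed point $\pi$ is stationary, since each $\pi P_t$ is also a fixed point.

By (8), $\pi(U)\le C_0$, which gives (b) through (P2). The contraction gives the bound in (a), and hence uniqueness.

Finally, by (8) the unit-time chain returns to a sufficiently large ball in mean time at most $CU(y)$. By (9), from that ball it enters any given compact set of positive measure in one step with probability bounded below. So such sets have finite mean hitting times, which is positive recurrence as defined in [DG].

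### Theorem 1(c)

Here $A$ is bounded, so there is no explosion. Since $m'b=-\varrho-m'A+(\mathbf 1'y)^-$,
$$m'Y_t\ge m'Y_0-\bar\eta t+m'\sigma W_t+\int_0^t(\mathbf 1'Y_s)^-ds .$$
Suppose $Y$ is stationary with law $\pi$. If $\bar\eta\le0$, letting $t\to\infty$ gives $\pi(m'y>x)\ge1/2$ for every $x$, which is impossible.

If $\bar\eta>0$, put $\theta=2\bar\eta/\bar\sigma^2$. The variable $e^{\theta(m'\sigma W_1-\bar\eta)}$ has mean one and is independent of $Y_0$. By (9), $\int_0^1(\mathbf 1'Y_s)^-ds>0$ with positive probability. So if $\mathbb Ee^{\theta m'Y_0}$ were finite, $\mathbb Ee^{\theta m'Y_1}$ would be strictly larger, contradicting stationarity. ∎

### Corollary 2

*Items 1 and 3.* The quantity $\varrho+m'A$ equals $\varrho+(\mathbf 1'y)^+m'\Gamma v$ in item 1, and $m'p\,[\beta+H((\mathbf 1'y)^+)]$ in item 3. Apply Theorem 1(a) and (c).

*Item 2.* Some $Q_i$ is at least $(\mathbf 1'y)^+/d$. So the stated condition gives (S) with $\eta,q_0$ independent of the control. The local bounds on $A$ are also independent of the control. If $\varrho+m_iH_i(\infty)\le0$ for some $i$, apply Theorem 1(c) with $u\equiv e_i$.

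*Item 4.* Condition (S) holds. Use the notation of Section 2 with $\varepsilon=1$, and let $\Lambda=\max_i\max(R_{ii},\gamma_i)$. Since $g\ge0$, we have $\Lambda g_i\ge(Rg)_i=\gamma_iQ_i$. Hence
$$\mathbf 1'(Q-g)^+\le(1-\delta/\Lambda)\,q .$$
Let $k=\mathbf 1+\tau m$ with $\tau=\delta/(\Lambda\max_im_i)$. Then $k'(Q-g)^+\le q\le r'w^+$ and $k'R=r'+\tau\mathbf 1'$. By (2),
$$\nabla J_k(w)'\hat b\le-\tau|w^+|_1+C .$$

By (3), for small $\kappa_1>0$ the function $\Psi(y)=J_k(R^{-1}y)+\kappa_1F(y)\ge0$ satisfies
$$\nabla\Psi'b\le-c|y|+C,\qquad c|y|-C\le\Psi\le C(1+|y|).$$
Its gradient is bounded and Lipschitz. The drift of $e^{a\Psi^2}$ is therefore at most
$$ae^{a\Psi^2}\big[2\Psi\,\nabla\Psi'b+C(1+\Psi)+Ca\Psi^2\big].$$
For small $a>0$ this is at most $-e^{a\Psi^2}+C$. Hence $\sup_t\mathbb E_0e^{a\Psi(Y_t)^2}\le C$, and convergence to $\pi$ finishes the proof. ∎

### Example: ergodicity with an unstable regime

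Take $d=4$ and $M$ large. Let $R$ have diagonal $(1,1,1,M)$, entries $R_{21}=R_{32}=-1$, and zeros elsewhere. Let $\Gamma=\operatorname{diag}(M,0,0,0)$ and $v=(a,0,0,1-a)'$ with $a=4/M^2$.

On $\{\mathbf 1'y>0\}$ the drift matrix is $-R-(\Gamma-R)v\mathbf 1'$. Its characteristic polynomial is
$$\det(sI+R)\,\mathbf 1'(sI+R)^{-1}(sI+\Gamma)v=a(s+M)^2(s^2+3s+3)+(1-a)s(s+1)^3 .$$
As $M\to\infty$ this tends to $s^4+3s^3+7s^2+13s+12$. The third Hurwitz determinant of the limit is $3\cdot7\cdot13-13^2-3^2\cdot12=-4<0$.

So for large $M$ the overloaded regime has an eigenvalue with positive real part. By Corollary 2, the process is nevertheless exponentially ergodic, with sub-Gaussian tails, for every $\ell$.

## 4. Proof of Theorem 3

We add one coordinate, which turns the switched system into an averaging system. We then use the classical fact that averaging contracts oscillation, as in the theory of consensus algorithms [Mo].

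**Part (a).** Let $\nu=R^{-1}p\ge0$, and first assume $\nu>0$. Put
$$x_i=\frac{(R^{-1}\xi)_i}{\nu_i},\qquad a_{ij}=\frac{N_{ij}\nu_j}{\nu_i},\qquad k_i=\frac{p_i}{\nu_i},\qquad \chi_j=r_j\nu_j,\qquad \bar x=\sum_j\chi_jx_j .$$
Then $\sum_j\chi_j=1$, $\bar x=\mathbf 1'\xi$ and $R_{ii}=k_i+\sum_{j\ne i}a_{ij}$. The equation for $\xi$ becomes
$$\dot x_i=\sum_{j\ne i}a_{ij}(x_j-x_i)+k_i(\vartheta\bar x-x_i)-\alpha\vartheta\bar x .$$

Define $z_0(t)=\alpha\int_0^t\vartheta\bar x\,ds$ and $z_i=x_i+z_0$ for $1\le i\le d$. With sums over $1\le j\le d$,
$$\dot z_0=\alpha\vartheta\sum_j\chi_j(z_j-z_0),$$
$$\dot z_i=\sum_{j\ne i}a_{ij}(z_j-z_i)+\vartheta k_i\sum_j\chi_j(z_j-z_i)+(1-\vartheta)k_i(z_0-z_i).$$
Thus $\dot z=[(1-\vartheta)G_0+\vartheta G_1]z$, where $G_0,G_1$ are generators of Markov chains on $\{0,\dots,d\}$.

From every $i\ge1$, some state $j$ with $p_j>0$ can be reached along edges with positive rates $a_{\cdot\cdot}$. Otherwise the reachable set $\mathcal J$ would satisfy $R_{\mathcal J\mathcal J^c}=0$ and $R_{\mathcal J\mathcal J}\nu_{\mathcal J}=p_{\mathcal J}=0$, making $R$ singular.

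It follows that under $G_0$ every state leads to $0$. Under $G_1$, since $\alpha>0$, every state leads to each $j$ with $\chi_j>0$. So each of $e^{G_0/2}$ and $e^{G_1/2}$ has a column whose entries are all at least some $\delta>0$.

Let $T$ be the propagator over a time interval of length one. It is a stochastic matrix. Choose $\Lambda$ so that $G_0+\Lambda I$ and $G_1+\Lambda I$ are nonnegative. For some $\iota\in\{0,1\}$, the weight of $G_\iota$ has integral at least $1/2$ over the interval. Comparing Peano–Baker series term by term gives the entrywise bound
$$T\ge e^{-\Lambda}e^{(G_\iota+\Lambda I)/2}=e^{-\Lambda/2}e^{G_\iota/2}.$$
Hence $T$ contracts $\max_i z_i-\min_i z_i$ by the factor $1-\delta e^{-\Lambda/2}$. This oscillation is also nonincreasing in time. It equals
$$\max(0,x_1,\dots,x_d)-\min(0,x_1,\dots,x_d),$$
which is a norm of $\xi$. This proves (a) when $\nu>0$.

In general, let $\mathcal J=\{i:\nu_i=0\}$ and $\mathcal I=\mathcal J^c$. The equation $R\nu=p$ forces $p_{\mathcal J}=0$ and $R_{\mathcal J\mathcal I}=0$. So $\dot\xi_{\mathcal J}=-R_{\mathcal J\mathcal J}\xi_{\mathcal J}$, and $\xi_{\mathcal J}$ decays exponentially.

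The block $R_{\mathcal I\mathcal I}$ is a nonsingular M-matrix with nonnegative column sums, and $R_{\mathcal I\mathcal I}^{-1}p_{\mathcal I}=\nu_{\mathcal I}>0$. The vector $\xi_{\mathcal I}$ solves the switched system for $(R_{\mathcal I\mathcal I},p_{\mathcal I})$ with a forcing term of size $O(|\xi_{\mathcal J}|)$. Variation of constants completes (a).

**Part (b).** For any $y,\tilde y$ we have $(\mathbf 1'y)^+-(\mathbf 1'\tilde y)^+=\vartheta\,\mathbf 1'(y-\tilde y)$ with $\vartheta\in[0,1]$. So $Y-\tilde Y$ solves the equation in (a), which gives the pathwise bound.

For large $t$, $P_t$ is therefore a strict contraction in the 2-Wasserstein metric. Its fixed point $\pi$ is stationary. The pathwise bound gives weak convergence to $\pi$ from every initial law, and hence uniqueness.

Now perturb the Brownian path by an absolutely continuous function $\varphi$ with $\varphi(0)=0$. By (a) and variation of constants, $Y_t$ changes by at most
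$$C\|\sigma\|\int_0^te^{-c(t-s)}|\dot\varphi_s|\,ds\le L_0\|\dot\varphi\|_{L^2},\qquad L_0=\frac{C\|\sigma\|}{\sqrt{2c}}.$$
Fix $Y_0$, and replace $W$ by its piecewise linear interpolation on a finite grid. Then $Y_t$ is an $L_0$-Lipschitz function of a standard Gaussian vector. Gross's Gaussian inequality $\operatorname{Ent}(f^2)\le2\,\mathbb E|\nabla f|^2$ [Gr] gives the logarithmic Sobolev inequality for its law, with constant $2L_0^2$.

The solution depends continuously on the driving path, by Gronwall's inequality. Let the mesh tend to zero, and then let $t\to\infty$. ∎

## 5. The queues before the limit

Consider $n$ servers and $d$ customer types. Type $i$ arrives at Poisson rate $\lambda_i^n$, is served at rate $\mu_i>0$, and abandons at rate $\gamma_i\ge0$ while waiting. After service it becomes type $j$ with probability $\Pi_{ij}$, and otherwise leaves. The substochastic matrix $\Pi$ has spectral radius less than one, and $R=(I-\Pi')\operatorname{diag}(\mu)$.

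Let $X^n$ count the customers present and $Z^n$ those in service. A *non-idling policy* is any nonanticipating choice of $0\le Z^n\le X^n$ with $\mathbf 1'Z^n=\min(n,\mathbf 1'X^n)$. Taking types to be (class, phase) pairs, this includes multiclass phase-type queues, with or without preemption. Put
$$\varrho_n=\frac{n-m'\lambda^n}{\sqrt n},\qquad Y^n=\frac1{\sqrt n}\Big(X^n-\frac{nR^{-1}\lambda^n}{m'\lambda^n}\Big).$$

Tightness of stationary laws under all such policies was known for exponential service, that is, $\Pi=0$ [GS, AHP]. For phase-type service, tightness was known for single-class FIFO queues [GG, DDG].

**Theorem 5.** Suppose $\varrho_n\to\varrho\in\mathbb R$, and either $\varrho>0$ or $\min_i\gamma_i>0$. There are $c,C>0$ such that, for all large $n$ and all non-idling policies,
$$\mathbb E\big[e^{c|Y^n_t|}\,\big|\,\mathcal F_0\big]\le C+Ce^{C|Y_0^n|-ct}.$$
If $X^n$ is stationary, then $\mathbb Ee^{c|Y_0^n|}\le C$.

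**Proof.** Put $y=Y^n_t$, $Q=(X^n_t-Z^n_t)/\sqrt n$ and $A=\Gamma Q$. The mean drift of $Y^n$ is (1) with the bounded vector $\ell^n=-\varrho_n\lambda^n/(m'\lambda^n)$. For suitable $L,\eta,q_0$ and all large $n$, the quadruple $(y,\ell^n,Q,A)$ is good. It remains good if $A$ is replaced by the bounded vector
$$\tilde A=\min\{1,(\eta+|\varrho_n|)/m'A\}\,A\qquad(\tilde A=0\text{ if }A=0).$$

Let $U=e^{\theta\Phi}$ with $0<\theta\le1$. An abandonment occurs only when $\mathbf 1'X^n\ge n+1$, so the whole jump lies in $\{\mathbf 1'y\ge0\}$. By (P3) it does not increase $U$. Lowering the abandonment rates from $\sqrt nA_i$ to $\sqrt n\tilde A_i$ therefore gives an upper bound for the drift of $U$.

After this change the total jump rate is $O(n)$, and the mean drift $\tilde b$ is (1) with $\tilde A$ in place of $A$. Every jump $\Delta$ has $|\Delta|\le2/\sqrt n$, so (P1) gives
$$U(y+\Delta)/U(y)-1\le\theta\nabla\Phi(y)'\Delta+C\theta(\varepsilon+\theta)/n .$$
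The drift of $U$ is thus at most $\theta U[\nabla\Phi'\tilde b+C(\varepsilon+\theta)]$. By (P4), this is at most $-cU+C$ for small $\varepsilon$ and $\theta$. Hence
$$\mathbb E[U(Y_t^n)\mid\mathcal F_0]\le e^{-ct}U(Y^n_0)+C,$$
and (P1) and (P2) give the first claim. In stationarity, for every $k$,
$$\mathbb E[U(Y^n_0)\wedge k]\le C+\mathbb E[(e^{-ct}U(Y_0^n))\wedge k].$$
Let $t\to\infty$ and then $k\to\infty$. ∎

For $\Pi=0$ and $\varrho>0$, Gamarnik and Stolyar proved that in stationarity
$$\limsup_n\mathbb E\exp\big(\theta|(Y^n)^-|_1\big)<\infty\qquad\text{for every }\theta,$$
provided $\gamma_i\le\mu_i$ for all $i$. They conjectured that this proviso is unnecessary [GS, Section 2], and [AHP] records the conjecture as open. (Their centring differs from ours by a bounded amount after scaling.) The conjecture is false.

**Proposition 6.** Let $d=2$, $\Pi=0$, $\mu=(1,1)$, $\gamma=(0,2)$, $\lambda_1^n=\lambda_2^n$ and $\varrho>0$. Let $J_t\in\{1,2\}$ flip at the times of an independent rate-one Poisson process, and give type $J_t$ the lower preemptive priority. Then in stationarity $\mathbb E\exp(\theta(Y^n_2)^-)\to\infty$ for all sufficiently large $\theta$.

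**Proof.** The chain $(X^n,J)$ is irreducible and satisfies [GS, Assumption 1]. By Theorem 5 it is positive recurrent for large $n$. Moreover, for some fixed $\rho$, the event $\{|Y_0^n|\le\rho,\ J_0=1\}$ has stationary probability at least $1/4$.

Fix a large $T$. Independently of the initial state, with probability $e^{-T-2}$ the process $J$ flips exactly once in $[0,T+2]$, at a time $\tau\in[T,T+1]$. Condition on such an initial state and such a path of $J$. All limits below are uniform in this conditioning.

Write $Y^n_t=Y^n_0+\int_0^tb\,ds+M^n_t$ with $M^n$ a martingale. By the Doob and Gronwall inequalities, $\sup_{t\le T+2}|Y^n_t|$ is bounded in probability. Hence, with probability tending to one, $Q=(\mathbf 1'Y^n)^+e_J$ throughout $[0,T+2]$.

The predictable covariation of $M^n$ tends to $tI$, and its jumps are $O(n^{-1/2})$. By the martingale central limit theorem, $M^n$ converges in law to a standard Brownian motion. The Cameron–Martin formula and the Brownian small-ball estimate give
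$$\liminf_n\mathbb P\Big(\sup_{t\le T+2}|M^n_t-(\varrho+2)te_1|<1\Big)\ge e^{-CT}.$$
Work on this event. Below, $O(1)$ is independent of $T$ and $n$.

Before $\tau$, the coordinate $Y_2^n$ has drift $\ell_2^n-Y_2^n$, so it stays $O(1)$. The sum $\mathbf 1'Y^n$ has drift at least $-\varrho_n$. Hence $Y^n_\tau=xe_1+O(1)$ with $x\ge T-O(1)$.

After $\tau$, the drift is $\ell^n-y-(\mathbf 1'y)^+e_2$. Without $\ell^n$ and the noise, the solution from $xe_1$ after time $s$ is $x\,(e^{-s},\,e^{-2s}-e^{-s})'$. Gronwall's inequality, applied up to $s=T+2-\tau\in[1,2]$, gives $Y_2^n(T+2)\le-cT$.

Therefore, in stationarity, $\liminf_n\mathbb P(Y_2^n\le-cT)\ge e^{-C'T}$ for all large $T$. Take $\theta>C'/c$ and let $T\to\infty$. ∎
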